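# Elliptic equations with absorption and measures, without a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $Lu+|u|^{p-1}u=\mu$, where $L$ is any homogeneous elliptic operator of order $2m$ with constant coefficients and positive symbol, and $p>1$. We prove that this equation is solvable for every $\mu\in L^s+W^{-2m,ps}$ as soon as $s>1$. The same condition with $s=1$ is necessary, but in general it is not sufficient. We also give a criterion on $(L,p)$, necessary and sufficient for supercritical $p$, for the existence theorems of Brezis–Strauss and Baras–Pierre to hold. The proofs rest on an alternative: either all solutions with bounded data have finite energy, or each admissible datum has a dense set of solutions.

**Contents.** 0. Introduction. 1. Energy estimates. 2. An a priori estimate. 3. Flexible pairs. Proof of Theorem 3(b). 4. Solutions of infinite energy. Proofs of Theorems 1, 1′, 3(a). 5. Good measures. Proofs of Theorems 4, 5. 6. Examples. Proofs of Theorem 2 and Corollary 1. 7. Open problems. Appendix A: Caccioppoli's inequality. Appendix B: Diffuse measures.

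## 0. Introduction

Let
$$L=(-1)^m\sum_{|\alpha|=|\beta|=m}c_{\alpha\beta}\,\partial^{\alpha+\beta}$$
be an operator in $\mathbb R^N$ with real constant coefficients $c_{\alpha\beta}=c_{\beta\alpha}$, whose symbol is positive away from the origin. Let $g(t)=|t|^{p-1}t$ with $p>1$. Given a bounded open set $\Omega$ and a distribution $\mu$ with compact support in $\Omega$, we study the problem
$$Lu+g(u)=\mu\ \text{ in }\Omega,\qquad u=\nabla u=\dots=\nabla^{m-1}u=0\ \text{ on }\partial\Omega. \tag{0.1}$$
A *solution* is a function $u\in L^p(\Omega)$ which satisfies the equation in $\mathcal D'(\Omega)$ and is such that $(1-\zeta)u\in H_0^m(\Omega)$ for some $\zeta\in C_c^\infty(\Omega)$. Following Brezis–Marcus–Ponce [BMP], we call $\mu$ *good* when a solution exists. Multiplying the equation by a cutoff function, one sees that a good $\mu$ has the form
$$\mu=f+Lv,\qquad f\in L^1,\ v\in L^p,\ \text{ both with compact support in }\Omega. \tag{0.2}$$

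For $L=-\Delta$ the theory is complete. Every $f\in L^1$ is good by Brezis–Strauss [BS]. Every measure is good when $p(N-2)<N$, by Bénilan–Brezis [BB]. For all $p$, Baras–Pierre [BP] (see also [GM]) showed that the good measures are those satisfying (0.2), or equivalently those which vanish on sets of zero $W^{2,p'}$-capacity. In [BMP] the limit of approximate solutions is identified for an arbitrary measure. All of this depends on the maximum principle, through Kato's inequality and the estimate $\|g(u)\|_1\le\|\mu\|_{\mathcal M}$.

These tools are lost when $m\ge2$. Even the fundamental solution may change sign; see [D], [GRS]. The energy method remains available (Brezis–Browder [BBr], Bernis [Be]). When $N>2m$, it handles $f\in L^s$ for $s\ge\min\{\frac{p+1}p,\frac{2N}{N+2m}\}$. We know of no general existence theorem below this exponent for $p>\frac N{N-2m}$.

Our main result says that the necessary condition (0.2) is sufficient after an arbitrarily small gain of integrability, whatever $L$, $N$ and $p$.

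**Theorem 1.** *Let $s>1$. If $f\in L^s$ and $v\in L^{ps}$ have compact support in $\Omega$, then $\mu=f+Lv$ is good.*

As in Brezis's theorem [B] for the Laplacian, no restriction on supports or growth is needed once the boundary condition is dropped.

**Theorem 1′.** *Let $\Omega\subset\mathbb R^N$ be any open set, $s>1$, $f\in L^s_{\rm loc}(\Omega)$ and $v\in L^{ps}_{\rm loc}(\Omega)$. Then $Lu+g(u)=f+Lv$ has a solution $u\in L^p_{\rm loc}(\Omega)$.*

The assumption $s>1$ cannot be removed.

**Theorem 2.** *For every large $N$ and every $p\ge p_0(N)$, there exist an operator $L$ of order four and a compactly supported $f\in L^1$ such that $Lu+g(u)=f$ has no $L^p$ solution in any neighborhood of the origin.*

To describe the mechanism behind these results, set
$$\mathcal A(u)=Lu+g(u),\qquad a=\frac{2m}{p-1},\qquad d=N-ap=N-2m-a .$$
The scaling $u\mapsto r^{-a}u(x/r)$ multiplies each of $\int|u|^p$, $\int Lu$ and $\|\mathcal A(u)\|_1$ by $r^d$. The *supercritical* case is $d>0$, that is, $N>2m$ and $p>\frac N{N-2m}$.

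**Definition.** Let $d>0$. The pair $(L,p)$ is *flexible* if there is $U\in L^p(\mathbb R^N)$ such that $LU$ is integrable with compact support and
$$\|\mathcal A(U)\|_1<\Big|\int LU\Big|. \tag{0.3}$$
It is *stable* if there is a constant $C$ such that
$$\|U\|_p^p\le C\|\mathcal A(U)\|_1\qquad\forall U\in C_c^\infty(\mathbb R^N). \tag{0.4}$$

We say that $u$ has *finite energy* if $u\in H^m_{\rm loc}\cap L^{p+1}_{\rm loc}$. For bounded data, (0.1) has a unique *variational solution*, obtained by minimization in $H_0^m\cap L^{p+1}$.

**Theorem 3.** *Assume $d>0$.*

(a) *Suppose $(L,p)$ is not flexible. Then every $u\in L^p_{\rm loc}$ with $\mathcal A(u)\in L^\infty_{\rm loc}$ has finite energy. Moreover, let $p<q<p+1$ and let $K\subset\Omega$ be compact. For smooth $f,v$ supported in $K$, the variational solution with datum $f+Lv$ satisfies*
$$\|u\|_q\le C\big(1+\|v\|_q+\|f\|_{q/p}^{1/p}\big). \tag{0.5}$$

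(b) *Suppose $(L,p)$ is flexible. Then every $\mu$ of the form (0.2) is good, and the compactly supported solutions of (0.1) are dense in $L^1(\Omega)$.*

Part (b) applies to $\mu=0$, although the equation is monotone. The central point of the proof is that a single solution of infinite energy forces flexibility. In this way the obstruction to the a priori estimate itself produces solutions.

We turn to the endpoint $s=1$. Measures are finite and compactly supported in $\Omega$. A measure is *diffuse* if it vanishes on Borel sets of zero $W^{2m,p'}$-capacity.

**Theorem 4.** *Assume $d>0$. The following are equivalent:*

(i) *every $f\in L^1$ with compact support in $\Omega$ is good;*

(ii) *a measure is good if and only if it is diffuse;*

(iii) *$(L,p)$ is stable or flexible.*

In the stable case we can also identify the reduced measure of [BMP]. Write $\mu=\mu_{\rm d}+\mu_{\rm c}$, where $\mu_{\rm d}$ is diffuse and $\mu_{\rm c}$ is carried by a set of zero capacity. Let $(\rho_n)$ be a sequence of mollifiers.

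**Theorem 5.** *Let $(L,p)$ be stable and let $\mu$ be any measure. The variational solutions with data $\rho_n*\mu$ are relatively compact in $L^1(\Omega)$, and each limit solves (0.1) with datum $\mu_{\rm d}$.*

Flexibility occurs for the most familiar operators.

**Corollary 1.** *For every $m\ge3$ there is $p_m>1$ such that $((-\Delta)^m,p)$ is flexible whenever $1<p<p_m$ and $d>0$. In particular, the good measures are then exactly the diffuse ones.*

*Remark 1.* Several ingredients come from elsewhere. Lemma 1 is a local energy estimate of the kind used in [Be]. Section 2 follows the method of Caffarelli–Peral [CP]. Section 3 is in the spirit of convex integration, used for very weak solutions of the $p$-Laplace equation in [CT] and of semilinear wave equations in [QZ]. Lemma 6 adapts the construction of Cioranescu–Murat [CM]. The role of capacitary potentials in higher order problems, which underlies Lemma 5, goes back to Maz'ya [M]; see also the recent linear counterexamples of Li [Li].

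## 1. Energy estimates

Set $\mathcal E(u,w)=\int\sum c_{\alpha\beta}\partial^\alpha u\,\partial^\beta w$. We write $\langle u\rangle_B$ for the average over $B$, and $\mathbf M$ for the centered maximal function. Three standard facts will be used repeatedly. First,
$$(g(s)-g(t))(s-t)\ge c\big(|t|^{p-1}|s-t|^2+|s-t|^{p+1}\big). \tag{1.1}$$
Second, if $k>m$, $\zeta\in C_c^\infty$ and $0\le\zeta\le1$, then (see Appendix A)
$$\mathcal E(w,\zeta^{2k}w)\ge c\|\zeta^kw\|_{H^m}^2-C\int\zeta^{2k-2m}w^2 . \tag{1.2}$$
Third, by linear elliptic regularity,
$$w_n,\ Lw_n\text{ bounded in }L^1_{\rm loc}\ \Longrightarrow\ (w_n)\text{ is relatively compact in }W^{2m-1,1}_{\rm loc}. \tag{1.3}$$

**Lemma 1.** (a) *If $u\in L^{p+1}_{\rm loc}$ and $\mathcal A(u)\in L^\infty_{\rm loc}$, then $u$ has finite energy.*

(b) *Let $u_1,u_2$ have finite energy in $\omega$, with $|\mathcal A(u_1)-\mathcal A(u_2)|\le\Lambda$. For $\omega'\subset\subset\omega$,*
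$$\|u_1-u_2\|_{H^m(\omega')}+\|u_1-u_2\|_{L^{p+1}(\omega')}\le C(\omega,\omega',\Lambda).$$

(c) *The variational solutions with data supported in a fixed compact set $K\subset\Omega$ are uniformly bounded in $H^m\cap L^{p+1}$ outside any neighborhood of $K$.*

*Proof.* For (a), apply (1.2) to $\rho_n*u$. For (b), test the difference of the equations with $\zeta^{2k}w$, where $w=u_1-u_2$. By (1.1) and (1.2),
$$\|\zeta^kw\|_{H^m}^2+\int\zeta^{2k}|w|^{p+1}\le C\int\zeta^{2k-2m}w^2+C\Lambda\int\zeta^{2k}|w| .$$
If $k\ge m\frac{p+1}{p-1}$, Young's inequality absorbs the right-hand side up to a constant. For (c), use the same argument with $u_2=0$ and $\zeta\in C_c^\infty(\mathbb R^N\setminus K)$. ∎

**Lemma 2.** *Let $\tau\ge0$, and let $u$ be a finite energy solution of $Lu+\tau g(u)=0$ in $B_2$ with $\langle|u|\rangle_{B_2}\le1$. Then $\|u\|_{L^{p+1}(B_1)}\le C$, with $C$ independent of $\tau$.*

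*Proof.* By (1.2) and Sobolev's inequality, $u$ satisfies a weak reverse Hölder inequality from $L^2$ to some $L^t$, $t>2$, uniformly in $\tau$. As is well known, $L^2$ may then be replaced by $L^1$. Using (1.2) once more,
$$\|u\|^2_{H^m(B_{3/2})}+\tau\int_{B_{3/2}}|u|^{p+1}\le C .$$
We may therefore assume that $\tau$ is small.

There is $C_0$ with the following property. For each $\kappa<1/4$ there is $\tau_0>0$ such that every finite energy solution in $B_1$ with $\langle u^2\rangle_{B_1}\le1$ and $\tau\le\tau_0$ satisfies $\langle u^2\rangle_{B_\kappa}\le C_0^2$. Indeed, take a sequence with $\tau_n\to0$. By (1.2), $u_n$ is bounded in $H^m_{\rm loc}$ and $\tau_n|u_n|^{p+1}$ is bounded in $L^1_{\rm loc}$. Thus $\tau_ng(u_n)\to0$ in $L^1_{\rm loc}$, and a subsequence converges in $L^2_{\rm loc}$ to a solution of $Lu=0$.

Let $\gamma=1/(p-1)$ and fix $\kappa$ with $C_0\le\kappa^{-\gamma}$. The function $\kappa^\gamma u(\kappa x)$ solves the equation with coefficient $\kappa^{2m-1}\tau\le\tau$, so the property can be iterated. We obtain $\langle|u|\rangle_{B_r(x)}\le Cr^{-\gamma}$ for $x\in B_1$ and $r\le1/2$.

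Set $H=\mathbf M(|\nabla u|1_{B_{3/2}})$. By Poincaré's inequality, $|u(x)|\le Cr^{-\gamma}+CrH(x)$ a.e. in $B_1$. Optimizing in $r$, as in Hedberg's inequality, gives $|u|\le C(1+H)^{1/p}$. Hence $u$ is bounded in $L^{2p}(B_1)$. ∎

## 2. An a priori estimate

Consider the hypothesis

**(H)** every local solution of $\mathcal A(u)=0$ which lies in $L^t_{\rm loc}$ for some $t>p$ has finite energy.

**Proposition 1.** *Under* (H), *estimate (0.5) holds.*

Fix $p<t<q<p+1$. We begin with

**Lemma 3.** *Assume* (H). *There is $C_1$ such that, for all $A,\Lambda\ge1$, one can find $\delta>0$ with the following property. Suppose that*
$$Lu+\tau g(u)=\tau f+Lv\ \text{ in }B_2,\qquad 0\le\tau\le5^{2m},$$
*that $\|f\|_1+\|v\|_1\le\delta$ and $\langle|u|^t\rangle_{B_2}\le\Lambda^t$, and that either $\tau\ge2^{-2m}$ or $\langle|u|^t\rangle_{B_2}\le1$. Then*
$$\big|[|u|>A]\cap B_1\big|\le C_1A^{-p-1}.$$

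*Proof.* Take a sequence with $\delta_n\to0$. By (1.3), applied to $u_n-v_n$, and since $t>p$, a subsequence converges in $L^p_{\rm loc}$. The limit $u\in L^t$ solves $Lu+\tau g(u)=0$ for some $\tau\ge0$. It has finite energy, by (H) applied to $\tau^{1/(p-1)}u$ when $\tau>0$.

In the first case Lemma 1(b), and in the second Lemma 2, gives $\int_{B_1}|u|^{p+1}\le C$ with $C$ independent of $A$ and $\Lambda$. The conclusion follows by contradiction, with $C_1=C+1$. ∎

*Proof of Proposition 1.* Let $K'\subset\Omega$ be a compact neighborhood of $K$. By Lemma 1(c), $\int_{\Omega\setminus K'}|u|^q\le C$. Set
$$U=(\mathbf M|u|^t)^{1/t},\qquad F=\big(\mathbf M(|v|^t+|f|^{t/p})\big)^{1/t}.$$
Let $\lambda$ be so large that $R=\lambda^{-1/a}$ satisfies $10R<\operatorname{dist}(K',\partial\Omega)$. Consider a Lebesgue point $x\in K'$ at which
$$|u(x)|>A\lambda,\qquad U(x)\le\Lambda\lambda,\qquad F(x)\le\delta'\lambda .$$
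Let $r$ be the largest radius in $(0,R]$ such that $\langle|u|^t\rangle_{B_r(x)}\ge\lambda^t$. Then $B_r(x)\subset[U\ge2^{-N}\lambda]$.

The function $u(x+5ry)/\lambda$ solves the equation of Lemma 3 with $\tau=(5r/R)^{2m}$ and data $f/\lambda^p$, $v/\lambda$. Either $10r>R$, or $\langle|u|^t\rangle_{B_{10r}(x)}\le\lambda^t$. So, for $\delta'=\delta'(A,\Lambda)$ small,
$$\big|[|u|>A\lambda]\cap B_{5r}(x)\big|\le CA^{-p-1}|B_r(x)| .$$
Vitali's covering lemma now gives
$$\big|[|u|>A\lambda]\cap K'\big|\le CA^{-p-1}\big|[U\ge2^{-N}\lambda]\big|+\big|[U>\Lambda\lambda]\big|+\big|[F>\delta'\lambda]\big| .$$
Multiply by $\lambda^{q-1}$, integrate, and use the maximal theorem:
$$\int_\Omega|u|^q\le C\big(A^{q-p-1}+A^q\Lambda^{-q}\big)\int_\Omega|u|^q+C_{A,\Lambda}\Big(1+\int|v|^q+\int|f|^{q/p}\Big).$$
The left-hand side is finite. It remains to take $\Lambda=A^2$ with $A$ large. ∎

## 3. Flexible pairs. Proof of Theorem 3(b)

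From now on $d>0$, unless otherwise stated. Let $\Gamma$ be the fundamental solution of $L$ which is homogeneous of degree $2m-N$. Since $d>0$, $\Gamma$ is in $L^p$ near infinity. By Liouville's theorem, $U=\Gamma*LU$ for every $U$ as in (0.3).

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Then $\eta=\delta_0-L(\chi\Gamma)$ is smooth, compactly supported, and has integral $1$. Set $\eta_h=h^{-N}\eta(\cdot/h)$.

If $T$ is a compactly supported distribution and $\Theta=\Gamma*T$, then $r^{2m-N}\Theta(x/r)\to\langle T,1\rangle\Gamma$ smoothly away from $0$ as $r\to0$. Therefore, for fixed $h$,
$$L\big[\chi(x/h)\,r^{2m-N}\Theta(x/r)\big]=r^{-N}T(x/r)-\langle T,1\rangle\eta_h+o(1), \tag{3.1}$$
where $o(1)$ is supported in $B_{2h}$ and tends to zero uniformly. Also, if $x_i$ runs over $\sigma\mathbb Z^N$ and $\sigma\le h$, then for every $x$,
$$\sum_{\sigma/2\le|x-x_i|\le2h}\sigma^N|x-x_i|^{2m-N}\le Ch^{2m}. \tag{3.2}$$

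**Proposition 2.** *Let $(L,p)$ be flexible and let $\omega$ be bounded and open. Let $u_0\in L^p(\omega)$ and $F\in L^1(\omega)$ be extended by zero, and let $\varepsilon>0$. There is $w\in L^p(\mathbb R^N)$, vanishing outside $\omega$, such that $\|w\|_1\le\varepsilon$ and*
$$Lw+g(u_0+w)-g(u_0)=F\quad\text{in }\mathcal D'(\mathbb R^N).$$

*Proof.* After scaling and a change of sign, the function in (0.3) satisfies $\int LU=1$ and $\|\mathcal A(U)\|_1=\theta<1$. Fix $\theta'\in(\theta,1)$.

*Step 1. There is $w$, compactly supported in $\omega$, such that*
$$\|Lw+g(u_0+w)-g(u_0)-F\|_1\le\theta'\|F\|_1,\qquad\|w\|_p^p\le2\|U\|_p^p\|F\|_1,\qquad\|w\|_1\le\varepsilon .$$

Since there is room in the constants, we may assume $F\in C_c(\omega)$ and $F\ne0$. For $x_i\in\sigma\mathbb Z^N$ with $F(x_i)\neq0$, let $Q_i$ be the cube of side $\sigma$ centered at $x_i$, and define $r_i$ by $r_i^d=\sigma^N|F(x_i)|$. As $d<N$, we have $r_i=o(\sigma)$ uniformly. Set
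$$U_i(x)=-\sigma^NF(x_i)\,r_i^{2m-N}U\Big(\frac{x-x_i}{r_i}\Big)=\pm r_i^{-a}U\Big(\frac{x-x_i}{r_i}\Big),$$
$$w=\sum_i\chi\Big(\frac{x-x_i}h\Big)U_i,\qquad w_0=\sum_i1_{Q_i}U_i .$$
We let $\sigma\to0$ first, and then $h\to0$. By (3.1) and the convergence of Riemann sums,
$$Lw-\sum_iLU_i\to F\quad\text{in }L^1 .$$
Since $LU_i$ is supported in $Q_i$ and $\sum r_i^d\to\|F\|_1$,
$$\Big\|\sum_iLU_i+g(w_0)\Big\|_1\le\theta\|F\|_1+o(1),\qquad\|w_0\|_p^p\le\|U\|_p^p\|F\|_1+o(1).$$
By (3.2), $|w-w_0|\le C\|F\|_\infty h^{2m}$. Hence $g(u_0+w)-g(u_0+w_0)\to0$ in $L^1$.

Finally, $U_i=\Gamma*LU_i$ gives $\int_{Q_i}|U_i|\le Cr_i^d\sigma^{2m}$, so that $w_0\to0$ in $L^1$. It follows that $|w_0|\rightharpoonup0$ in $L^p$ and $|w_0|^{p-1}\rightharpoonup0$ in $L^{p'}$. Therefore
$$\int|g(u_0+w_0)-g(u_0)-g(w_0)|\le C\int\big(|u_0|^{p-1}|w_0|+|u_0||w_0|^{p-1}\big)\to0 .$$
Together, these estimates prove Step 1.

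*Step 2. Iteration.* Apply Step 1 repeatedly. At the $k$-th stage, replace $u_0$ by $u_0+w_1+\dots+w_{k-1}$, $F$ by the remaining error, and $\varepsilon$ by $2^{-k}\varepsilon$. The errors and the norms $\|w_k\|_p$ decay geometrically, and $w=\sum w_k$ has the required properties. ∎

*Proof of Theorem 3(b).* Given $\varphi\in C_c^\infty(\Omega)$, choose $\omega\subset\subset\Omega$ containing the supports of $f,v,\varphi$. Apply Proposition 2 with $u_0=v+\varphi$ and $F=f-L\varphi-g(u_0)$. Then $u_0+w$ solves (0.1) and lies within $\varepsilon$ of $v+\varphi$ in $L^1$. ∎

## 4. Solutions of infinite energy. Proofs of Theorems 1, 1′, 3(a)

The key step is

**Proposition 3.** *Assume that, in some open set, there is $u\in L^p_{\rm loc}\setminus L^{p+1}_{\rm loc}$ with $\mathcal A(u)\in L^\infty_{\rm loc}$. Then $(L,p)$ is flexible.*

After translating and scaling, we have $u\in L^p(B_3)$, $\mathcal A(u)\in L^\infty(B_3)$ and $u\notin L^{p+1}(B_1)$. This is assumed in Lemmas 4–7.

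We first obtain a linear version of (0.3), with a nonnegative potential in place of $g$. Next we replace the potential by a Dirichlet condition on finitely many balls. Finally, we show that the nonlinear equation can enforce such a condition with an arbitrarily small error in $L^1$.

**Lemma 4.** *There are $c_0>0$ and bounded functions $f_j$, vanishing outside $B_2$, such that $\|f_j\|_1\to0$ and every finite energy solution of $\mathcal A(Y)=f_j$ in $B_2$ satisfies*
$$\big|[|Y|>1]\cap B_1\big|\ge c_0 .$$

*Proof.* Let $u_j=\rho_j*u$ and $f_j=(g(u_j)-\rho_j*g(u))1_{B_2}$. Then $f_j\to0$ in $L^1$, and $\mathcal A(u_j)-f_j$ is uniformly bounded in $B_2$. By Lemma 1(b), $\|Y-u_j\|\le C_0$, where $\|\cdot\|$ is the norm of $L^{p+1}(B_1)$.

Since $u\notin L^{p+1}(B_1)$, we can fix $A$ such that $\|\min\{|u_j|,A\}\|\ge C_0+\|1\|+1$ for all large $j$. Then $\|\min\{|Y|,A\}\|\ge\|1\|+1$. After discarding finitely many $j$, this gives the result with $c_0=A^{-p-1}$. ∎

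**Lemma 5.** *There are $V,\nu\in C_c^\infty(\mathbb R^N)$, with $V\ge0$, such that $z=\Gamma*\nu$ satisfies*
$$\Big|\int Lz\Big|>2\|Lz+Vz\|_1 .$$

*Proof.* Let $\dot H^m\subset L^{2^*}$ be the completion of $C_c^\infty$ under $\mathcal E$, where $2^*=\frac{2N}{N-2m}$. In this proof all potentials are nonnegative, bounded and compactly supported, and all data are compactly supported.

Let $G_V\varphi\in\dot H^m$ be the solution of $Lz+Vz=\varphi$. The operator $G_V$ is symmetric, and
$$\|G_V\varphi\|_{2^*}\le C\|\varphi\|_{(2^*)'} \tag{4.1}$$
uniformly in $V$. If $\varphi$ is bounded, then $z=G_V\varphi$ is continuous and equals $\Gamma*(\varphi-Vz)$. Setting $h_V=1-G_VV$, we have $\int Lz=\int h_V\varphi$.

Suppose the lemma is false. Then, first for smooth potentials and by approximation for all of them,
$$|h_V|\le2\qquad\text{for every }V. \tag{4.2}$$

*Step 1. There is a fixed ball $B^*=B_1(x_0)$, with $|x_0|=R\geq 4$, such that*
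$$\|G_V\varphi\|_{L^1(B^*)}\le C\|\varphi\|_1 \tag{4.3}$$
*whenever $V$ and the bounded function $\varphi$ vanish outside $B_1$.*

Let $z=G_V\varphi$ and $W=\tau1_E$, where $E\subset B^*$ and $0<\tau\le1$. Write $h=h_{V+W}$. Since $z=G_{V+W}(\varphi+Wz)$, we have $\int h(\varphi+Wz)=\int h_V\varphi$. Thus
$$\Big|\int Wzh\Big|\le4\|\varphi\|_1 .$$

The function $y=1-h$ minimizes $\mathcal E(y,y)+\int(V+W)(y-1)^2$. Comparison with $\chi$ gives $\|y\|_{2^*}\le C$. The function $y-\Gamma*(Wh)$ is annihilated by $L$ outside $\overline B_1$ and is bounded in $L^{2^*}$. So it is $O(R^{-N/2^*})$ on $B^*$. Moreover, $|\Gamma*(Wh)|\le C\tau$ by (4.2).

Fix $R$ large and $\tau$ small, so that $h\ge1/2$ on $B^*$. The choices $E=B^*\cap[\pm z>0]$ give (4.3).

*Step 2. There is $C$, independent of $V$, such that $H^m$ solutions of $Ly+Vy=0$ in $B_r(x)$ satisfy*
$$|y(x)|\le Cr^{-N/2}\|y\|_{L^2(B_r(x))}. \tag{4.4}$$

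Let $M$ be the best constant for $r=1$ among potentials $V\le\Lambda$. It is finite by elliptic regularity, and by scaling it also works for $r\le1$. It suffices to bound $M$ independently of $\Lambda$.

Let $y$ be a solution in $B_1$ with $\|y\|_{L^2(B_1)}=1$. By (1.2), $\|y\|_{H^m(B_{7/8})}\le C$. Given an integer $n$, set $\delta=1/(8n)$ and divide $[\frac12<|x|<\frac34]$ into $n$ shells of equal thickness. One of them, $S=[t<|x|<t+2\delta]$, satisfies
$$\|y\|_{H^m(S)}\le Cn^{-1/2}.$$
Take $\zeta\in C_c^\infty(B_{t+\delta})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_t$ and $|\nabla^j\zeta|\le C\delta^{-j}$. Let $z=G_{\zeta V}\varphi$, where $\varphi$ is a mollifier supported in $B_{1/8}$.

If $\psi\in L^2$ is supported in $B_{R+2}\setminus B_{1/4}$, then $|G_{\zeta V}\psi|\le CM\|\psi\|_2$ on $B_{1/8}$, by (4.1) and the definition of $M$. By symmetry and (1.2),
$$\|z\|_{L^2(B_{R+2}\setminus B_{1/4})}+\|z\|_{H^m(S)}\le CM .$$

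We have $Lz=0$ in the connected set $O=[t+\delta<|x|<R+2]$. Solutions of this equation are analytic. A compactness argument therefore gives, with $T=[t+2\delta\le|x|\le1]$ and for every $\varepsilon>0$,
$$\|z\|_{C^m(T)}\le\varepsilon\|z\|_{L^2(O)}+C_{n,\varepsilon}\|z\|_{L^1(B^*)}\le C\varepsilon M+C_{n,\varepsilon}.$$
Here we used (4.3). Integrating inward from the outer sphere of $S$,
$$\|\nabla^jz\|_{L^2(S)}\le C\delta^{m-j}\|\nabla^mz\|_{L^2(S)}+C\|z\|_{C^m(T)}\qquad(j\le m).$$
Hence $\|\nabla^m(\zeta z)\|_{L^2(S)}\le CM+C_n\|z\|_{C^m(T)}$.

Fix $\tilde\chi\in C_c^\infty(B_{7/8})$ equal to $1$ on $B_{3/4}$. Test the equation for $z$ with $\tilde\chi y$, and the equation for $y$ with $\zeta z$. The potential terms coincide, so
$$\int\varphi y=\mathcal E(z,\tilde\chi y)-\mathcal E(y,\zeta z).$$
The integrands cancel on $B_t$. Estimating them on $S$ and on $T$, we get
$$\Big|\int\varphi y\Big|\le Cn^{-1/2}M+C_n\varepsilon M+C_{n,\varepsilon}.$$
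Choose $n$ large, then $\varepsilon$ small, and let $\varphi\to\delta_0$. This gives $M\le M/2+C$, as required.

*Step 3. Conclusion.* Let $|\psi|\le1_{B_1}$ and $x\in B_2$. Split $\psi$ into its restrictions $\psi_i$ to the annuli $B_{2r_i}(x)\setminus B_{r_i}(x)$, where $r_i=2^{1-i}$ and $i\ge0$. By (4.4) and (4.1), $|G_V\psi_i(x)|\le Cr_i^{2m}$. Summing,
$$|G_V\psi|\le C\quad\text{in }B_2,\ \text{ uniformly in }V. \tag{4.5}$$

Let $Y_j\in\dot H^m\cap L^{p+1}(B_2)$ be the solution of $LY_j+1_{B_2}g(Y_j)=f_j$ obtained by minimization. Set $V=|Y_j|^{p-1}1_{B_2}$ and $V_k=\min\{V,k\}$. Testing with $G_{V_k}(1_{B_1}\operatorname{sgn}Y_j)$ and using (4.5), we find
$$\int_{B_1}|Y_j|\le C\|f_j\|_1+C\int(V-V_k)|Y_j| .$$
Let $k\to\infty$ and then $j\to\infty$. We obtain $Y_j\to0$ in $L^1(B_1)$, which contradicts Lemma 4. ∎

**Lemma 6.** *Let $z$ be as in Lemma 5. There are a finite union $K$ of disjoint closed balls and a bounded function $z_K\in H^m_{\rm loc}$ with the following properties: $z_K=0$ on $K$; $z_K=z$ outside a compact set; on $\mathbb R^N\setminus K$, $z_K$ is smooth and $Lz_K$ is bounded; and*
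$$\int_{\mathbb R^N\setminus K}|Lz_K|<\Big|\int Lz\Big| .$$

*Proof.* Let $\Psi$ minimize $\mathcal E(\Psi,\Psi)$ among functions in $\dot H^m$ equal to $1$ on $B_1$, and let $\kappa>0$ be the minimum. Then $L\Psi$ is supported on $\partial B_1$, and $\langle L\Psi,1\rangle=\kappa$. On $[|x|\ge1]$, $\Psi$ is smooth up to the boundary and $|\nabla^l\Psi|\le C|x|^{2m-N-l}$.

For $x_i\in\sigma\mathbb Z^N$ with $V(x_i)>0$, define $r_i$ by $\kappa r_i^{N-2m}=\sigma^NV(x_i)$. Again $r_i=o(\sigma)$. Set
$$K=\bigcup_i\overline B_{r_i}(x_i),\qquad\psi_i=\chi\Big(\frac{x-x_i}h\Big)\Psi\Big(\frac{x-x_i}{r_i}\Big),\qquad z'=z-\sum_iz(x_i)\psi_i .$$
By (3.1), as $\sigma\to0$ and then $h\to0$,
$$\int_{\mathbb R^N\setminus K}|Lz'-(Lz+Vz)|\to0 .$$

On $B_{r_i}(x_i)$, the function $z'$ coincides with $e_i=z-z(x_i)-\sum_{j\ne i}z(x_j)\psi_j$. By (3.2),
$$r_i^l|\nabla^le_i|\le C(\sigma+h^{2m})\quad\text{on }B_{2r_i}(x_i),\qquad0\le l\le2m .$$
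Define $z_K=z'-\sum_i\chi((x-x_i)/r_i)\,e_i$, which vanishes on $K$. Then
$$\|L(z_K-z')\|_1\le C(\sigma+h^{2m})\sum_ir_i^{N-2m}\le C(\sigma+h^{2m}),$$
and the result follows from Lemma 5. ∎

**Lemma 7.** *Let $D$ be an open ball containing $K$, and let $Z=\varepsilon z_K$ with $\varepsilon>0$. There are $Z_n\in H^m(D)\cap L^{p+1}(D)$ such that*
$$Z_n\to Z\ \text{ in }L^p_{\rm loc}(D\setminus K),\qquad\mathcal A(Z_n)\to F:=\mathcal A(Z)1_{D\setminus K}\ \text{ in }L^1(D).$$

*Proof. Step 1. We construct variational solutions $Y_n$ in $D$, with data $e_n$ supported in $K$, such that $\|e_n\|_1\to0$, $Y_n\to0$ in $L^2_{\rm loc}(D\setminus K)$, and*
$$\int_{K_n}w^2\le Cn^{-N}\int_K\big(|\nabla w|^2+|Y_n|^{p-1}w^2\big)\qquad\forall w\in H^1(D), \tag{4.6}$$
*where $K_n\subset K$ and $|K\setminus K_n|\to0$.*

Let $K_n$ be the union of the lattice cubes $Q\subset K$ of side $\sigma=n^{-N}$. With $r=\sigma/(4n+4)$, each $Q$ contains $n+1$ disjoint balls $B_{2r}(x_{Q,l})$, $0\le l\le n$. Set
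$$F_l(x)=\sum_Qr^{-ap}f_j\Big(\frac{x-x_{Q,l}}r\Big),$$
where $j$ is so large that $\sum_l\|F_l\|_1\le1/n$.

For $\theta$ on the boundary of $[-1,1]^{n+1}$, let $Y^\theta$ be the variational solution in $D$ with datum $\sum\theta_lF_l$. The map $\theta\mapsto Y^\theta\in H_0^m(D)$ is odd by uniqueness and continuous by monotonicity. Fix a sequence $(\varphi_k)$ in $C_c^\infty(D\setminus K)$ which is dense in $\mathcal D(D\setminus K)$. By the Borsuk–Ulam theorem, there is $\theta$ such that
$$\int Y^\theta\varphi_k=0\qquad(k=1,\dots,n).$$
Let $Y_n=Y^\theta$ and $e_n=\sum\theta_lF_l$. By Lemma 1(c), $(Y_n)$ is relatively compact in $L^2_{\rm loc}(D\setminus K)$. Its only possible limit is $0$.

For some $l$ we have $|\theta_l|=1$. Apply Lemma 4, rescaled, in the balls $B_{2r}(x_{Q,l})$. It gives sets $E_Q\subset Q$, with $|E_Q|\ge cn^{-N}|Q|$, on which $|Y_n|^{p-1}\ge r^{-2m}\geq\sigma^{-2}$. Now (4.6) follows by summing Poincaré's inequality
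$$\int_Qw^2\le C\frac{|Q|}{|E_Q|}\Big(\sigma^2\int_Q|\nabla w|^2+\int_{E_Q}w^2\Big).$$

*Step 2. Proof of the lemma completed.* Let $\tilde Z$ be smooth, equal to $0$ near $K$ and to $Z$ near $\partial D$. Let $Z_n$ be the solution of $\mathcal A(Z_n)=e_n+F$ obtained by minimization in $\tilde Z+H^m_0\cap L^{p+1}$. Set $w_n=Z_n-Y_n$.

Test the difference of the two equations with $w_n-\tilde Z$. Since $Y_n$ is bounded in $L^{p+1}$ on the support of $\tilde Z$, (1.1) and Young's inequality give
$$\|w_n\|^2_{H^m(D)}+\int_D|w_n|^{p+1}+\int_D|Y_n|^{p-1}w_n^2\le C .$$
Along a subsequence, $w_n\rightharpoonup w$ in $H^m\cap L^{p+1}$ and $Z_n\to w$ in $L^p_{\rm loc}(D\setminus K)$. Hence $\mathcal A(w)=\mathcal A(Z)$ in $D\setminus K$.

By (4.6), $w=0$ on $K$. Thus $w-Z\in H_0^m(D\setminus K)\cap L^{p+1}$. As $D\setminus K$ is smooth, $w-Z$ is an admissible test function, and monotonicity gives $w=Z$. ∎

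*Proof of Proposition 3.* By Lemma 6, and since $z_K\in L^p(\mathbb R^N)$, we can fix $\varepsilon$ so small that $Z=\varepsilon z_K$ satisfies
$$\int_{\mathbb R^N\setminus K}|\mathcal A(Z)|<\varepsilon\Big|\int Lz\Big| .$$
Take $\zeta\in C_c^\infty(D)$ equal to $1$ near $K$, and set $U_n=\zeta Z_n+(1-\zeta)Z$.

By Lemma 7, $L(Z_n-Z)\to0$ in $L^1_{\rm loc}(D\setminus K)$. By (1.3), $Z_n\to Z$ in $W^{2m-1,1}_{\rm loc}(D\setminus K)$. Therefore
$$\mathcal A(U_n)\to\mathcal A(Z)1_{\mathbb R^N\setminus K}\quad\text{in }L^1(\mathbb R^N).$$
On the other hand, $U_n-\varepsilon z$ has compact support, so $\int LU_n=\varepsilon\int Lz$. Thus $U_n$ satisfies (0.3) for large $n$. ∎

*Proof of Theorem 3(a).* The first assertion follows from Proposition 3 and Lemma 1(a). It implies (H), and Proposition 1 gives (0.5). ∎

*Proof of Theorem 1.* Here $d$ has either sign. The flexible case is contained in Theorem 3(b). We claim that (H) holds in all other cases. For $d>0$, this is Theorem 3(a). For $d\le0$, it follows by bootstrapping. Indeed, if $u\in L^t_{\rm loc}$ with $t>p$, elliptic regularity lowers $1/t$ by
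$$\frac{2m}N-\frac{p-1}t\ \ge\ (p-1)\Big(\frac1p-\frac1t\Big)>0,$$
and finitely many steps give $u\in L^{p+1}_{\rm loc}$.

We may assume that $q=ps<p+1$. Let $u_n$ be the variational solution with datum $\rho_n*\mu$. By Proposition 1, $(u_n)$ is bounded in $L^q(\Omega)$. By (1.3), applied to $u_n-\rho_n*v$, a subsequence converges a.e., and hence in $L^p(\Omega)$. The limit solves the equation. It satisfies the boundary condition by Lemma 1(c). ∎

*Proof of Theorem 1′.* In the flexible case, divide $\Omega$ into a locally finite family of cubes. Apply Proposition 2 in each cube with $u_0=v$ and $F=f-g(v)$, and add the resulting functions to $v$.

Otherwise (H) holds, and we may assume $ps<p+1$. Take variational solutions $u_n$ on an exhaustion of $\Omega$, with data $f_n+Lv_n$, where $f_n,v_n$ are test functions converging to $f,v$ in $L^s_{\rm loc}$ and $L^{ps}_{\rm loc}$. Given $\omega\subset\subset\Omega$, choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline\omega$. Compare $u_n$ with the variational solution, in a fixed large ball, with datum $\zeta f_n+L(\zeta v_n)$. Proposition 1 and Lemma 1(b) bound $u_n$ in $L^{ps}(\omega)$, and we pass to the limit as before. ∎

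## 5. Good measures. Proofs of Theorems 4, 5

A measure is diffuse if and only if it has the form (0.2); see Appendix B. In particular, good measures are diffuse.

*Proof of Theorem 5.* Embed $\Omega$ in a large flat torus. Estimate (0.4) also holds on the torus. To see this, multiply a smooth periodic function by a cutoff which equals $1$ on $k^N$ period cells and has a transition layer of fixed width, and let $k\to\infty$. By mollification, the estimate extends to periodic $U\in L^p$ with $LU\in L^1$.

Let $u'$ be the periodic variational solution with smooth datum $f'+Lv'$. Applying the estimate to $u'-v'$ and using Young's inequality, we get
$$\|u'\|_p^p\le C\big(\|f'\|_1+\|v'\|_p^p\big). \tag{5.1}$$

Write $\mu_{\rm d}=f+Lv$ as in (0.2), and let $u_n$ be the variational solution in $\Omega$ with datum $\rho_n*\mu$. Compare it with the periodic solution having the same datum. By (5.1) and Lemma 1(b), (c), $(u_n)$ is bounded in $L^p(\Omega)$. By (1.3), along a subsequence,
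$$u_n\to u\ \text{ in }L^1(\Omega),\qquad g(u_n)\overset*\rightharpoonup g(u)+\lambda$$
for some measure $\lambda$. By Lemma 1(c), $\lambda$ is supported in $\operatorname{supp}\mu$ and $u$ solves (0.1) with datum $\mu-\lambda$.

Given $\varepsilon>0$, choose $f_1,v_1\in C_c^\infty(\Omega)$ and a compact set $\Sigma$ of zero capacity such that
$$\|f-f_1\|_1+\|v-v_1\|_p^p+|\mu_{\rm c}|(\Omega\setminus\Sigma)<\varepsilon .$$
Let $u_n'$ be the periodic solution with datum $\rho_n*(\mu-f_1-Lv_1-\mu_{\rm c}\lfloor_\Sigma)$. By (5.1), $\|u_n'\|_p^p\le C\varepsilon$. By Lemma 1(b), $u_n-u_n'$ is bounded in $L^{p+1}_{\rm loc}(\Omega\setminus\Sigma)$. Hence $|\lambda|(\Omega\setminus\Sigma)\le C\varepsilon$.

It follows that $\lambda$ is carried by a set of zero capacity. Since $\mu-\lambda$ is good, it is diffuse. Therefore $\lambda=\mu_{\rm c}$. ∎

**Proposition 4.** *Suppose $(L,p)$ is neither stable nor flexible. Then there is $f\in L^1$, supported in an arbitrarily small ball about $0$, such that $\mathcal A(u)=f$ has no $L^p$ solution near $0$.*

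*Proof.* Choose balls $D_n$ of radii $r_n$ shrinking to the origin, whose doubles are disjoint and lie in the given ball.

Since (0.4) fails, for each $n$ there is a nonzero $U\in C_c^\infty$ with $\|\mathcal A(U)\|_1\le2^{-n}\|U\|_p^p$. This inequality is preserved by scaling and by sums with disjoint supports. The ball $D_n$ holds $k^N$ disjoint copies of $U$ at any scale $r\le c_n/k$, and their total mass is $k^Nr^d\|U\|_p^p$. As $0<d<N$, this mass can be made equal to $1$. We obtain $U_n\in C_c^\infty(D_n)$ with
$$\|U_n\|_p=1,\qquad\|\mathcal A(U_n)\|_1\le2^{-n}.$$

Let $f=\sum\mathcal A(U_n)$, and suppose that $u\in L^p$ is a solution near $0$. For large $n$, Theorem 3(a) shows that $u$ has finite energy in the double of $D_n$. By Lemma 1(b) and scaling,
$$\int_{D_n}|u-U_n|^p\le Cr_n^d\to0 .$$
Thus $\int_{D_n}|u|^p\to1$, which is impossible. ∎

*Proof of Theorem 4.* The implication (ii) ⇒ (i) is trivial, and (i) ⇒ (iii) follows from Proposition 4. Finally, (iii) ⇒ (ii) follows from Theorems 3(b) and 5, together with Appendix B. ∎

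## 6. Examples. Proofs of Theorem 2 and Corollary 1

**Example 1.** *The pair $(\Delta^2,p)$ is stable.*

The argument starts from an auxiliary function which is classical in maximum principles for fourth order equations; see [S]. Given $u\in C_c^\infty$ and $\kappa>0$, set
$$f=\Delta^2u+g(u),\quad v=\Delta u,\quad y=\big(\tfrac2{p+1}\big)^{1/2}|u|^{\frac{p-1}2}u,\quad S=(v^2+y^2+\kappa)^{1/2}.$$
With $b=\frac{p-1}{2(p+1)}$, a computation gives
$$S\Delta S=|\nabla v|^2+(1+2b)|\nabla y|^2-|\nabla S|^2+vf .$$
By the Cauchy–Schwarz inequality,
$$|\nabla S|^2\le S^{-2}\Big(v^2+\frac{y^2}{1+b}\Big)\big(|\nabla v|^2+(1+b)|\nabla y|^2\big).$$
Since $\int\Delta S=0$, we deduce that
$$J:=\int\Big(\frac{|\nabla y|^2}S+\frac{y^2|\nabla v|^2}{S^3}\Big)\le C\|f\|_1 .$$
Now test $\Delta v+g(u)=f$ with $y|y|/S^2$, and test $\Delta u=v$ with $v|u|^p/S^2$. In both cases the gradient terms are bounded by $CJ$. Adding the two results,
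$$\int|u|^p\,\frac{y^2+v^2}{S^2}\le\|f\|_1+CJ .$$
Letting $\kappa\to0$ gives (0.4).

**Example 2.** *The pair $(\sum_i\partial_i^4,\,p)$ is flexible for $N$ large and $p\ge p_0(N)$.*

*Step 1. It suffices to find $\varphi\in C_c^\infty$, $\varphi\ge0$, such that*
$$\inf\Gamma*\varphi<-\sup\Gamma*\varphi. \tag{6.1}$$

Indeed, for all large $p$ we then have $\int g(\Gamma*\varphi)=-3\kappa$ with $\kappa>0$. Choose $\nu\in C_c^\infty$ with $\|\nu-g(\Gamma*\varphi)\|_1\le\kappa$, and let $U=\Gamma*(\varepsilon\varphi-\varepsilon^p\nu)$. As $\varepsilon\to0$,
$$\|\mathcal A(U)\|_1\le\varepsilon\int\varphi+(\kappa+o(1))\varepsilon^p,\qquad\int LU\ge\varepsilon\int\varphi+2\kappa\varepsilon^p .$$
So (0.3) holds for small $\varepsilon$.

*Step 2. Construction of $\varphi$.* The constants below do not depend on $N$. On the real line, let $k_t=\exp(-t\,d^4/dx^4)$ and
$$\psi_t(x)=2+e^{-t}\cos x-\tfrac19e^{-81t}\cos3x .$$
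Then $\psi_t=k_t\psi_0>0$ and
$$\max\psi_0=\tfrac{26}9<\psi_{1/20}(0)\le M:=\max_{0\le t\le1,\ x\in\mathbb R}\psi_t(x).$$
Choose $\gamma>0$ with $\lambda:=\frac{26}9e^{5\gamma}<M$, and set $R=e^{\gamma N}$. Let $\beta\ge0$ be the Fourier transform of a smooth even probability density supported in $[-1,1]$. Put $\beta_R=\beta(\cdot/R)$ and $y(t,\cdot)=k_t(\beta_R\psi_0)$. For $N$ large, the Fourier representation gives
$$|k_t\beta_R|\le\min\{1,CRt^{-1/4}\},$$
$$|y-\beta_R\psi_t|\le C/R\quad(t\le1),\qquad|y|\le\min\{\tfrac52,CRt^{-1/4}\}\quad(t\ge1).$$

Consider the nonnegative Schwartz function
$$\varphi(x)=\Big[\big(\tfrac{26}9\big)^N-\prod_i\psi_0(x_i)\Big]\prod_i\beta_R(x_i).$$
We have $\Gamma*\varphi=\int_0^\infty e^{-tL}\varphi\,dt$, and the semigroup is a tensor product. Using the bound $CRt^{-1/4}$ in five of the factors,
$$\Gamma*\varphi(x)=-\int_0^1\prod_iy(t,x_i)\,dt+O(\lambda^N).$$
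When the product is negative, one of its factors lies in $[-C/R,0)$. Hence
$$\sup\Gamma*\varphi\le C(e^{-\gamma}M)^N+C\lambda^N .$$
Now take all $x_i$ equal to a fixed point at which $M$ is attained. For every small $\varepsilon>0$ and all large $N$, we get
$$\inf\Gamma*\varphi\le-c_\varepsilon(M-\varepsilon)^N+C\lambda^N .$$
So (6.1) holds for $N$ large. It remains true when $\varphi$ is cut off far from the origin.

*Proof of Theorem 2.* Take $N,p$ as in Example 2. For $0\le\theta\le1$, let
$$L_\theta=(1-\theta)\Delta^2+\theta\sum_i\partial_i^4,$$
with symbol $P_\theta$. By Mikhlin's theorem, the multipliers $P_\theta/P_{\theta_0}$ and $P_{\theta_0}/P_\theta$ tend to the identity in operator norm on $L^p$ as $\theta\to\theta_0$.

The set of flexible $\theta$ is open. Indeed, if $U$ satisfies (0.3) for $L_{\theta_0}$, then $U'=(P_{\theta_0}/P_\theta)(D)U$ is close to $U$ in $L^p$, and $L_\theta U'=L_{\theta_0}U$.

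The set of stable $\theta$ is also open. Suppose $L_{\theta_0}$ is stable and let $U\in C_c^\infty$. The function $U'=(P_\theta/P_{\theta_0})(D)U$ is smooth and $\nabla^jU'=O(|x|^{-N-j})$, so (0.4) applies to it by a cutoff argument. Therefore
$$\|U'\|_p^p\le C\|L_\theta U+g(U')\|_1\le C\|L_\theta U+g(U)\|_1+C|\theta-\theta_0|\,\|U\|_p^p .$$
This gives (0.4) for $\theta$ near $\theta_0$.

The two sets are disjoint. In the flexible case, Theorem 3(b) provides a nonzero compactly supported solution of $\mathcal A(u)=0$, and its mollifications violate (0.4).

By Examples 1 and 2, both sets are nonempty. Since $[0,1]$ is connected, some $L_\theta$ is neither stable nor flexible. Proposition 4 completes the proof. ∎

*Proof of Corollary 1.* By Proposition 3, it suffices to find a solution of $(-\Delta)^mu+g(u)=0$ in $L^p_{\rm loc}\setminus L^{p+1}_{\rm loc}$. Such a solution persists when variables are added, so we may assume $0<d\le1$.

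With $r=|x|$ we have
$$(-\Delta)^mr^{-a+is}=a^mQ(s)\,r^{-ap+is},\qquad Q(s)=\prod_{j=0}^{m-1}(d+2j+is)\Big(1+\frac{2j-is}a\Big).$$
We look for
$$u=(a^m\lambda)^{1/(p-1)}r^{-a}W(\xi\log r),\qquad\lambda,\xi>0,$$
where $W=\cos t+W_1$, and $W_1$ is continuous, $2\pi$-periodic, and has only odd frequencies $|k|\ge3$. Away from the origin, the equation becomes
$$W_1+\lambda\sum_{|k|\ge3}\frac{\widehat{g(W)}(k)}{Q(k\xi)}e^{ikt}=0,\qquad\tfrac12Q(\xi)+\lambda\,\widehat{g(W)}(1)=0 . \tag{6.2}$$
Since $|Q(s)|\ge|s|^m$, this map of $(W_1,\lambda,\xi)$ is a compact perturbation of the identity.

Let $(p,d)\to(1,d_0)$, with $d_0\in[0,1]$. The map converges, uniformly on bounded sets where $\xi$ stays away from $0$, to the one in which $g(W)=W$ and $Q$ is replaced by
$$Q_0(s)=\prod_{j=0}^{m-1}(d_0+2j+is).$$
On $(0,\infty)$, the modulus and the argument of $Q_0$ have positive derivatives. The argument starts at a value at most $\pi/2$ and tends to $m\pi/2>\pi$. Thus $Q_0(\xi_0)=-\lambda_0<0$ for some $\xi_0>0$. Moreover, $\operatorname{Im}Q_0'(\xi_0)\ne0$ and $|Q_0(k\xi_0)|>\lambda_0$ for $|k|\ge3$.

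Hence $(0,\lambda_0,\xi_0)$ is a nondegenerate zero of the limiting map. By the Leray–Schauder degree and the compactness of $[0,1]$, system (6.2) is solvable for all $d\in(0,1]$ and all $p$ below some $p_m>1$.

The resulting $u$ is in $L^p_{\rm loc}$ because $ap<N$. It solves the equation across the origin, since cutting it off at radius $\varepsilon$ produces an error $O(\varepsilon^d)$ in $L^1$. Finally, for $p$ close to $1$ we have $a(p+1)=N-d+a\ge N$, so $u\notin L^{p+1}_{\rm loc}$. ∎

## 7. Open problems

The operator in Theorem 2 comes from a connectedness argument and is not explicit.

**Open problem 1.** Is there a pair $((-\Delta)^m,p)$ which is neither stable nor flexible?

**Open problem 2.** Is every compactly supported $f\in L\log L$ good, for all $L$ and $p$?

We have imposed boundary conditions only for data supported away from $\partial\Omega$.

**Open problem 3.** Does Theorem 1 extend, with a suitable weak boundary condition, to data which reach the boundary of a smooth domain? Does it hold for strongly elliptic systems?

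## Appendix A: Caccioppoli's inequality

We recall the proof of (1.2). Set $I_j=\|\zeta^{k-m+j}\nabla^jw\|_2$. Integration by parts gives $I_j^2\le CI_{j-1}(I_j+I_{j+1})$ for $0<j<m$. Hence $I_j\le\varepsilon I_m+C_\varepsilon I_0$ for $j<m$. By Leibniz's rule,
$$\big|\mathcal E(w,\zeta^{2k}w)-\mathcal E(\zeta^kw,\zeta^kw)\big|\le C\sum_{i,j\le m,\ i+j<2m}I_iI_j,$$
$$I_m\le\|\nabla^m(\zeta^kw)\|_2+C\sum_{j<m}I_j .$$
By Plancherel's theorem, $\mathcal E(\zeta^kw,\zeta^kw)\ge c\|\nabla^m(\zeta^kw)\|_2^2$. These inequalities give (1.2).

## Appendix B: Diffuse measures

The equivalence between diffuseness and (0.2) is proved as in [BP], [GM]. It uses two known facts about the $W^{2m,p'}$-capacity.

1. If $K$ is compact with zero capacity, there are $\varphi_n\in C_c^\infty$, with $0\le\varphi_n\le1$ and $\varphi_n=1$ near $K$, which tend to $0$ in $W^{2m,p'}$; see [AH, Section 3.3].
2. A nonnegative diffuse measure with compact support is the sum of a series of nonnegative measures in $W^{-2m,p}$; see [FP] and [BP, Lemme 4.2].

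Suppose $\mu$ has the form (0.2), and let $K$ and $\varphi_n$ be as in the first fact. Then $\int\zeta\varphi_n\,d\mu\to0$ for every $\zeta\in C_c^\infty$. Take $0\le\zeta\le1$, with $\zeta=1$ on $K$ and $|\mu|(\operatorname{supp}\zeta\setminus K)$ small. We obtain $\mu(K)=0$, so $\mu$ is diffuse.

Conversely, let $\mu\ge0$ be diffuse and write $\mu=\sum\mu_k$ as in the second fact. Choose $n_k$ large, so that $\|\mu_k-\rho_{n_k}*\mu_k\|_{W^{-2m,p}}\le2^{-k}$. Then $\mu=f+T$, where $f\in L^1$ and $T\in W^{-2m,p}$ have compact support in $\Omega$. If $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $\operatorname{supp}T$, then $v=\zeta\,(\Gamma*T)\in L^p$ and $T-Lv\in C_c^\infty(\Omega)$. This gives (0.2). For a signed measure, treat $\mu^+$ and $\mu^-$ separately.
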